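# A short proof of the sharpened inequality for twisted convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of O'Neill's quadratic stability theorem for twisted convolution. The maximum principle for the heat equation reduces the theorem to a neighbourhood of the Gaussians. There, a pointwise change of variable makes a second-order expansion valid. No earlier stability or compactness theorem is used, and Christ's sharpened Young inequality is obtained as the untwisted case.

## 1. The theorem

Let $n\ge1$. Let $p_1,p_2,p_3>1$ satisfy $\sum_j 1/p_j=2$, so that the conjugate exponents $q_j$ satisfy $\sum_j1/q_j=1$. Put
$$g_j(x)=e^{-\pi q_j|x|^2},\qquad H=\{(x_1,x_2,x_3)\in(\mathbb R^n)^3:x_1+x_2+x_3=0\}.$$
For a real antisymmetric $n\times n$ matrix $B$ and complex-valued $f_j\in L^{p_j}(\mathbb R^n)$, define
$$T_B(f)=\int_H f_1(x_1)f_2(x_2)f_3(x_3)\,e^{i\omega(x)}\,dx_1dx_2,\qquad \omega(x)=x_1\cdot Bx_2 .$$
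The optimal constant in Young's inequality on $\mathbb R^n$ is $\mathbf A=T_0(g)/\prod_j\|g_j\|_{L^{p_j}}$ [3, 7].

The ratio
$$\Phi(f,B)=\frac{|T_B(f)|}{\mathbf A\prod_j\|f_j\|_{L^{p_j}}}$$
is invariant under the following symmetries:

- scaling: $f_j\mapsto\lambda_jf_j$, with $\lambda_j\in\mathbb C\setminus\{0\}$;
- modulation: $f_j\mapsto e^{i\xi\cdot x}f_j$, with $\xi\in\mathbb R^n$;
- translation: $f_j\mapsto e^{i\beta_j(v)\cdot x}f_j(x+v_j)$, with $v\in H$ and $\beta(v)=(Bv_2,-Bv_1,0)$;
- linear maps: $f_j\mapsto f_j\circ\psi$ and $B\mapsto\psi^TB\psi$, with $\psi\in GL(n,\mathbb R)$.

Translation invariance comes from the identity $\omega(x+v)=\omega(x)+\sum_j\beta_j(v)\cdot x_j+\omega(v)$. Taking the infimum over the orbit of $(f,B)$, set
$$\operatorname{dist}(f,B)^2=\inf_{(\tilde f,\tilde B)}\Big[\max_j\|\tilde f_j-g_j\|_{L^{p_j}}^2+\|\tilde B\|^2\Big].$$

**Theorem 1.** *Let $K$ be a compact subset of $\{p\in(1,2)^3:\sum_j1/p_j=2\}$. There is $c=c(n,K)>0$ such that, for all $p\in K$ and all $f$ and $B$,*
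$$|T_B(f)|\le\big(\mathbf A-c\operatorname{dist}(f,B)^2\big)\prod_j\|f_j\|_{L^{p_j}}.$$

To recover O'Neill's main theorem [15, Theorem 1.2], take $n=2d$ and $B=A^TJA$, where $J$ is the standard symplectic matrix. Then replace $f_3(x)$ by $f_3(-x)$. This gives his form with phase $\sigma(Ax,Ay)$, his symmetries and his distance.

### Previous results

The case $B=0$ is due to Christ [10]. The only proof of the twisted theorem that I know is O'Neill's, and it has two substantial inputs:

- Christ's description of near-extremizers on Heisenberg groups [9], which rests on his Euclidean near-extremizer theorem [8];
- an intermediate estimate from the proof in [10].

O'Neill combines these with truncations in height and in space and an implicit function argument. He later treated the Heisenberg group itself [16].

There are also recent stability theorems for Brascamp–Lieb inequalities. Bennett and Christ [5] treat complex functions, using Christ's sharpened Hausdorff–Young inequality. Ammari [1] and Ammari–Figalli [2] prove sharp Hellinger stability for nonnegative functions. These theorems concern forms with no oscillatory factor.

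### What is new

The proof below uses neither of O'Neill's inputs, and it needs no truncation or implicit function theorem. Two devices replace them.

1. **A maximum principle (§3).** We localize with shrinking Gaussian windows. The twisted form then solves a heat equation, while the product of the norms is a supersolution. This reduces the theorem to its local version, treating moduli, phases and twist together.
2. **A pointwise substitution (Lemma 4).** It turns an $L^p$ perturbation into an $L^2$ perturbation for which the norm constraint is exactly quadratic.

A short supplement (§6), not needed for Theorem 1, shows that $c$ stays uniform up to $p_j=2$. This uniformity is recorded as unknown in [15], even for $B=0$.

Several ideas are borrowed, though everything needed is proved here. The supersolution is the one behind the heat-flow proofs of Carlen–Lieb–Loss and Bennett–Carbery–Christ–Tao (see [4]). Stopping a flow at a prescribed distance from the optimizers is an idea used in [11, 12, 2], for flows of sets or nonnegative functions. Gaussian windows occur in Ball's inequality (see [4]), in stochastic localization [13], and in [17]. The local scheme is that of Bianchi–Egnell [6], with Christ's Hermite diagonalization [10]. The two facts in (9) are O'Neill's.

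## 2. Gaussian notation

Constants $c,C>0$, and implied constants, depend only on $n$ and $K$. We may assume that no $f_j$ is zero.

Let $X$ be the random point of $H$ with density proportional to $\prod_jg_j(x_j)$. It consists of three independent Gaussians with covariances $I/(2\pi q_j)$, conditioned to have sum zero. Hence
$$\mathbb E[X_jX_k^T]=\sigma_{jk}I,\qquad \sigma_{jk}=\frac1{2\pi}\Big(\frac{\delta_{jk}}{q_j}-\frac1{q_jq_k}\Big).\tag{1}$$
In particular $\sigma_{jj}=1/(2\pi p_jq_j)$, so the law $\gamma_j$ of $X_j$ has density proportional to $g_j^{p_j}$.

Write $f_j=g_jF_j$. Inside an expectation, a function with index $j$ is evaluated at $X_j$ unless indicated otherwise. Its $L^r(\gamma_j)$ norm is written $\|\cdot\|_r$. Then $\|F_j\|_{p_j}=\|f_j\|_{L^{p_j}}/\|g_j\|_{L^{p_j}}$ and
$$\Phi(f,B)=\frac{|\mathbb E[F_1F_2F_3e^{i\omega}]|}{\prod_j\|F_j\|_{p_j}}.\tag{2}$$
The sharp Young inequality, which is reproved in passing in §3, reads
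$$\mathbb E|F_1F_2F_3|\le\prod_j\|F_j\|_{p_j}.\tag{3}$$

We use the normalized distance
$$D(f,B)=\inf\Big[\max_j\|\tilde F_j-1\|_{p_j}+\|\tilde B\|\Big],$$
where the infimum runs over the elements of the orbit with $\|\tilde F_j\|_{p_j}=1$ for all $j$. It is constant on orbits and has three further properties:

- $\operatorname{dist}\le D$, because $\|g_j\|_{L^{p_j}}\le1$.
- $D\le2$, because a dilation makes $\tilde B$ arbitrarily small.
- For fixed $B$, $D$ is continuous in $f$. Indeed, a composition of symmetries acts on each $f_j$ as a multiple of a linear isometry. So $D$ is an infimum of $1$-Lipschitz functions of $(f_j/\|f_j\|_{L^{p_j}})_j$.

Since $\mathbf A$ is bounded below on $K$, it suffices to prove $\Phi\le1-cD^2$. We first deduce this from its local version, which is proved in §5.

**Proposition 2.** *There are $\varepsilon_0,c_0\in(0,1)$, depending only on $n$ and $K$, such that $\Phi(f,B)\le1-c_0D(f,B)^2$ whenever $D(f,B)\le\varepsilon_0$.*

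## 3. From local to global

Call $F_j$ *regular* if it is bounded, continuous and nowhere zero. Regular functions are dense in $L^{p_j}(\gamma_j)$: approximate by a nowhere-zero simple function, write it as $e^\chi$ with $\chi$ bounded, and mollify $\chi$.

For regular $F_j$, $t\ge0$ and $z\in H$, define
$$u(t,z)=\mathbb E\Big[e^{i\omega(z+\sqrt tX)}\prod_jF_j(z_j+\sqrt tX_j)\Big],$$
$$U_j(t,z_j)=\mathbb E|F_j(z_j+\sqrt tX_j)|^{p_j},\qquad Y(t,z)=\prod_jU_j(t,z_j)^{1/p_j}.$$
These functions are bounded and continuous, and they are smooth for $t>0$.

Let $\mathcal L=\frac12\sum_{j,k}\sigma_{jk}\nabla_j\cdot\nabla_k$. This is half the Laplacian on $H$, in linear coordinates that make $X$ a standard Gaussian. Thus $\partial_tu=\mathcal Lu$ and $\partial_tU_j=\frac12\sigma_{jj}\Delta U_j$. With $w_j=\nabla U_j/(p_jU_j)$, the chain rule and (1) give
$$\frac{(\partial_t-\mathcal L)Y}{Y}=\frac12\sum_jp_j\sigma_{jj}|w_j|^2-\frac12\sum_{j,k}\sigma_{jk}\,w_j\cdot w_k=\frac1{4\pi}\Big|\sum_j\frac{w_j}{q_j}\Big|^2\ge0.$$

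**Lemma 3.** *Let $\Omega$ be relatively open in $(0,1]\times H$, with closure $\overline\Omega$ in $[0,1]\times H$, and let $\lambda\ge0$. If $|u|\le\lambda Y$ on $\overline\Omega\setminus\Omega$, then $|u|\le\lambda Y$ on $\Omega$.*

*Proof.* Fix $\theta\in\mathbb C$ with $|\theta|=1$, a number $\eta>0$, and a number $M$ larger than the constant $\mathcal L|z|^2$. The function
$$W=\operatorname{Re}(\theta u)-\lambda Y-\eta(|z|^2+Mt)$$
satisfies $(\partial_t-\mathcal L)W<0$ for $t>0$. It tends to $-\infty$ as $|z|\to\infty$, so it attains its maximum over $\overline\Omega$. At a maximum point in $\Omega$ we would have $\partial_tW\ge0$ and $\mathcal LW\le0$, which is impossible. So the maximum is attained in $\overline\Omega\setminus\Omega$, where $W\le0$. Let $\eta\to0$ and vary $\theta$. ∎

At $t=0$ we have $|u|=Y$. Taking $\Omega=(0,1]\times H$ and $\lambda=1$ therefore gives $|u(1,0)|\le Y(1,0)$. Applied to $|F_j|$ with $B=0$, this is (3) for regular functions. Density and Fatou's lemma give (3) in general.

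**Proof of Theorem 1 from Proposition 2.** Suppose $D(f,B)>\varepsilon_0$. Since $D\le2$, it is enough to show that $\Phi(f,B)\le1-c_0\varepsilon_0^2$. By the continuity of $\Phi$ and $D$ in $f$, we may assume that the $F_j$ are regular.

For $t>0$ and $z\in H$, put
$$f_j^{t,z}(x)=F_j(x)\,g_j\big((x-z_j)/\sqrt t\big),\qquad D_{t,z}=D(f^{t,z},B).$$
Then $f^{1,0}=f$, and $D_{t,z}$ is continuous in $(t,z)$.

Translate by $z$, dilate by $\sqrt t$, and divide by $F_j(z_j)$. This shows that the orbit of $(f^{t,z},B)$ contains the element
$$\tilde F_j(x)=e^{i\sqrt t\,\beta_j(z)\cdot x}\,\frac{F_j(z_j+\sqrt t\,x)}{F_j(z_j)},\qquad\tilde B=tB.$$
Two facts follow. First, (2) gives $\Phi(f^{t,z},B)=|u(t,z)|/Y(t,z)$. Second, if $(t,z)\to(0,z_0)$ with $z_0\in H$, then $\|\tilde F_j-1\|_{p_j}\to0$ by bounded convergence, so $D_{t,z}\to0$.

Now take
$$\Omega=\{(t,z)\in(0,1]\times H:D_{t,z}>\varepsilon_0\}.$$
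Every point of $\overline\Omega\setminus\Omega$ has $t>0$ and $D_{t,z}=\varepsilon_0$. At such points Proposition 2 gives $|u|\le(1-c_0\varepsilon_0^2)Y$. By Lemma 3, the same inequality holds at $(1,0)\in\Omega$, as required. ∎

## 4. Two lemmas

For real $a,b$ and complex $h$, put
$$N_p(a+ib)=(p-1)a^2+b^2,\qquad R_p(h)=\frac2p\big(|1+h|^p-1-p\operatorname{Re}h\big).$$
By strict convexity, $R_p(h)>0$ for $h\ne0$.

**Lemma 4.** *Let $s=h\sqrt{R_p(h)/N_p(h)}$, with $s=0$ when $h=0$. Uniformly for $p$ in compact subsets of $(1,2]$,*
$$N_p(s)=R_p(h),\qquad|h-s|\le C\min\big(|s|^2,|s|^{2/p}\big).$$

*Proof.* The identity holds by homogeneity. Taylor's formula gives $R_p(h)=N_p(h)+O(|h|^3)$ near $0$. So in a small fixed disc we have $|s|\le1$ and $s=h(1+O(|h|))$, whence $|h-s|\le C|s|^2$. Outside that disc, $|s|^2\asymp R_p(h)\asymp|h|^p$. There $|s|\ge c$ and $|h|+|s|\le C|s|^{2/p}$. ∎

Next consider the real Hilbert space of complex-valued triples $s=(s_1,s_2,s_3)$ with norm $\|s\|^2=\sum_j\|s_j\|_2^2$. On it define the bounded quadratic form
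$$Q(s)=\sum_j\mathbb EN_{p_j}(s_j)-\sum_{j\ne k}\operatorname{Re}\mathbb E[s_js_k].$$
Sums over $j\ne k$ run over ordered pairs. Let $V$ be the finite-dimensional space of triples
$$\phi_j(x)=\alpha_j+2\pi q_j\,x\cdot(Sx+v_j)-i\xi\cdot x,\tag{4}$$
where $\alpha_j\in\mathbb C$, $S$ is real symmetric, $v\in H$ and $\xi\in\mathbb R^n$.

**Lemma 5.** *If $\mathbb Es_j=0$ for all $j$, then $Q(s)\ge c\inf_{\phi\in V}\|s-\phi\|^2$.*

*Proof.* Put $r_j=\sqrt{p_j-1}=\sqrt{p_j/q_j}$. By (1), the vectors $Z_j=\sqrt{2\pi}\,q_jr_jX_j$ are standard Gaussians, and $\mathbb E[Z_jZ_k^T]=-r_jr_kI$ for $j\ne k$. The orthonormal Hermite polynomials $P_\mu$ therefore satisfy Mehler's relation (see [14])
$$\mathbb E[P_\mu(Z_j)P_\nu(Z_k)]=\delta_{\mu\nu}(-r_jr_k)^{|\mu|}\qquad(j\ne k).$$
To verify it, compare coefficients in $\mathbb E\big[e^{y\cdot Z_j-|y|^2/2}e^{y'\cdot Z_k-|y'|^2/2}\big]=e^{-r_jr_k\,y\cdot y'}$.

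Let $a_j+ib_j$ be the coefficient of $P_\mu(Z_j)$ in $s_j(X_j)$, and let $m=|\mu|$. Then $Q(s)$ is the sum, over $\mu\ne0$, of the following two forms on $\mathbb R^3$:
$$Q_m^{\rm re}(a)=\sum_jr_j^2a_j^2-\sum_{j\ne k}(-r_jr_k)^ma_ja_k,\qquad Q_m^{\rm im}(b)=\sum_jb_j^2+\sum_{j\ne k}(-r_jr_k)^mb_jb_k.$$
Since $\sum_jr_j^2/p_j=1$, Cauchy–Schwarz gives $(\sum_jr_j^2y_j)^2\le\sum_jp_jr_j^2y_j^2$ for $y\in\mathbb R^3$. Equivalently,
$$\sum_{j\ne k}r_j^2r_k^2y_jy_k\le\sum_jr_j^2y_j^2,\tag{5}$$
with equality exactly when $p_jy_j$ is independent of $j$.

Let $\kappa=\max_{j\ne k}r_jr_k$, so that $\kappa\le1-c$. Applying (5) to $y_j=|a_j|$ and to $y_j=|b_j|/r_j$ gives
$$Q_m^{\rm re}(a)\ge(1-\kappa)\sum_jr_j^2a_j^2\quad(m\ge3),\qquad Q_m^{\rm im}(b)\ge(1-\kappa)\sum_jb_j^2\quad(m\ge2).$$

Three forms remain. Each is nonnegative, and its kernel produces only elements of $V$.

- $Q_1^{\rm re}(a)=(\sum_jr_ja_j)^2$. Its kernel produces triples $q_j\,x\cdot v_j$ with $\sum_jv_j=0$.
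- $Q_2^{\rm re}(a)\ge0$ by (5) with $y=a$. Its kernel is spanned by $(1/p_j)_j$ and produces triples $q_j\,x\cdot Sx$ plus constants.
- $Q_1^{\rm im}(b)\ge0$ by (5) with $y_j=b_j/r_j$. Its kernel is spanned by $(r_j/p_j)_j$ and produces triples $i\xi\cdot x$.

These three forms are continuous in $p$ and have constant rank. Their nonzero eigenvalues are therefore bounded below on $K$. Summing over $\mu$ proves the lemma. ∎

## 5. Proof of Proposition 2

Write $D=D(f,B)$ and $\delta=1-\Phi(f,B)\ge0$. We must show that $D\le C\sqrt\delta$ when $D$ is small, and we may assume $D>0$. Below, $o(y)$ denotes a quantity bounded by $\eta(D)y$, where the function $\eta$ depends only on $n$ and $K$ and tends to $0$ at $0$.

Replace $(f,B)$ by a normalized element of its orbit with $\max_j\|F_j-1\|_{p_j}+\|B\|\le2D$. Then $|\mathbb EF_j-1|\le2D$. So we can make $\mathbb EF_j$ positive by multiplying $F_j$ by a unimodular constant within $4D$ of $1$. Writing $F_j=1+h_j$, we now have
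$$\|1+h_j\|_{p_j}=1,\qquad\mathbb Eh_j\in\mathbb R,\qquad\|h_j\|_{p_j}+\|B\|\le6D.\tag{6}$$

**Step 1: change of variable.** Define $s_j$ pointwise from $h_j$ by Lemma 4 with $p=p_j$. By (6), we have the exact identity
$$\mathbb Eh_j=-\tfrac12\mathbb EN_{p_j}(s_j).\tag{7}$$
Hence $\|s\|^2\le CD$, and $\rho:=\|s\|+\|B\|$ is $o(1)$. Since $p_j\le2-c$, Lemma 4 gives
$$\|h_j-s_j\|_{p_j}\le C\|s_j\|_2^{2/p_j}=o(\rho).\tag{8}$$
In particular $\|h_j\|_{p_j}\le C\rho$. By (7) and (8), also $\mathbb Es_j=o(\rho)$.

**Step 2: expansion.** By antisymmetry,
$$\omega(X)=X_1\cdot BX_2=X_2\cdot BX_3=X_3\cdot BX_1.$$
By (1), each $X_k$ is a scalar multiple of $X_j$ plus a centered Gaussian independent of $X_j$. Since $x\cdot Bx=0$, it follows that
$$\mathbb E[\omega\mid X_j]=0,\qquad\mathbb E\omega^2=(\sigma_{11}\sigma_{22}-\sigma_{12}^2)\|B\|_{\rm HS}^2=\frac{\|B\|_{\rm HS}^2}{4\pi^2q_1q_2q_3}.\tag{9}$$

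Expand $\Lambda=\mathbb E\big[e^{i\omega}\prod_j(1+h_j)\big]$. Taylor's formula for $e^{i\omega}$, (9) and Hölder's inequality give
$$\mathbb Ee^{i\omega}=1-\tfrac12\mathbb E\omega^2+O(\rho^3),\qquad\mathbb E[h_je^{i\omega}]=\mathbb Eh_j+O(\rho^3).$$
By (3), $\mathbb E|h_1h_2h_3|=O(\rho^3)$.

For the bilinear terms, let $j\ne k$ and apply (3) with third function $1$. Together with (8), this gives $\mathbb E|h_jh_k-s_js_k|=o(\rho^2)$. Since $|\omega|\le\|B\||X_j||X_k|$, it also gives
$$\mathbb E|s_js_k\omega|\le\|B\|\,\big\||x|s_j\big\|_{p_j}\big\||x|s_k\big\|_{p_k}\le C\|B\|\|s\|^2.\tag{10}$$
The last step is Hölder's inequality, using $p_j,p_k\le2-c$. Thus $\mathbb E[h_jh_ke^{i\omega}]=\mathbb E[s_js_k]+o(\rho^2)$.

Adding these terms and using (7), we get
$$\Lambda=1-\tfrac12\mathbb E\omega^2-\tfrac12\sum_j\mathbb EN_{p_j}(s_j)+\tfrac12\sum_{j\ne k}\mathbb E[s_js_k]+o(\rho^2).$$
As $\Lambda=1+O(\rho^2)$, we have $1-\delta=|\Lambda|=\operatorname{Re}\Lambda+O(\rho^4)$. Therefore
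$$2\delta=\mathbb E\omega^2+Q(s)+o(\rho^2).$$

Let $\phi$ be the orthogonal projection of $s$ onto $V$. Subtracting the means $\mathbb Es_j=o(\rho)$ changes $Q(s)$ by $o(\rho^2)$. It does not change the distance to $V$, which contains the constants. Lemma 5 and (9) now give $\|s-\phi\|^2+\|B\|^2\le C\delta+o(\rho^2)$. With (8), this yields
$$\tau:=\|s-\phi\|+\|B\|+\max_j\|h_j-\phi_j\|_{p_j}\le C\sqrt\delta+o(\rho).\tag{11}$$

Gaussian $L^1$ and $L^2$ norms are equivalent on polynomials of degree at most two. So (6) gives $\|\phi\|\le C\max_j\|\phi_j\|_{p_j}\le C(D+\tau)$, and hence
$$\rho\le\|\phi\|+\tau\le C(D+\tau).\tag{12}$$

**Step 3: removing $\phi$ by a symmetry.** Since $\|\phi\|\le\rho$, the parameters $\alpha_j,S,v,\xi$ of $\phi$ in (4) are $O(\rho)$. Put $\psi=I+S$ and apply the composite symmetry
$$(\Gamma_jf_j)(x)=(1-\alpha_j)\,e^{i\xi\cdot x+i\beta_j(v)\cdot\psi x}f_j(\psi x+v_j),\qquad\tilde B=\psi^TB\psi.$$
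Here $\beta_j(v)=O(\rho^2)$. To first order in the other parameters, $\Gamma_jg_j=g_j(1-\phi_j)$. The first-order terms of $\Gamma_j(g_j(1+\phi_j))$ therefore cancel, and Taylor's formula in the parameters gives
$$\big|\Gamma_j\big(g_j(1+\phi_j)\big)(x)-g_j(x)\big|\le C\rho^2e^{-c|x|^2}.$$

The operators $\Gamma_j$ are uniformly bounded on $L^{p_j}(\mathbb R^n)$, and $f_j=g_j(1+\phi_j)+g_j(h_j-\phi_j)$. So $\tilde F_j=(\Gamma_jf_j)/g_j$ satisfies
$$\|\tilde F_j-1\|_{p_j}+\|\tilde B\|\le C\tau+C\rho^2.$$
Normalizing $\tilde F_j$ at most doubles its distance from $1$. Hence $D\le C\tau+C\rho^2$.

Combining this with (11) and (12), we obtain
$$D+\tau\le C\sqrt\delta+o(\rho)\le C\sqrt\delta+o(D+\tau).$$
If $D\le\varepsilon_0$ with $\varepsilon_0$ small enough, the last term can be absorbed, and $D\le C\sqrt\delta$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

## 6. Supplement: uniformity up to $p_j=2$

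**Theorem 6.** *Theorem 1 holds for every compact $K\subset\{p\in(1,2]^3:\sum_j1/p_j=2\}$.*

*Proof.* Since $\sum_j1/q_j=1$ and each $1/q_j\ge c$, at least two of the exponents $p_j$ are at most $2-c$. In particular $\kappa\le1-c$, so §§2–4 are unchanged.

For (10), bound $|\omega|$ by $\|B\||X_a||X_b|$, where $a,b$ are the indices of two such exponents. Then (3) and Hölder's inequality again give $\mathbb E|s_js_k\omega|\le C\|B\|\|s\|^2$.

In (8) we now have only $O(\rho)$, which still gives $\|h_j\|_{p_j}\le C\rho$. The stronger bound $o(\rho)$ was used in three places, and Lemma 4 covers each of them.

*The means.* We have $\|h_j-s_j\|_1\le C\rho^2$, so $\mathbb Es_j=O(\rho^2)$ by (7).

*The bilinear terms.* For $0<\eta<1$,
$$|h_jh_k-s_js_k|\le C\eta\big(|s_j|^2+|s_k|^2\big)+C\eta^{-2}|s_j|^{2/p_j}|s_k|^{2/p_k}.$$
To see this, use $|h-s|\le C|s|^2$ when $\min(|s_j|,|s_k|)\le\eta$. Otherwise use $|h|+|s|\le C\eta^{-1}|s|^{2/p}$ for both factors. By (3), the expectation of the right side is at most $C\eta\rho^2+C\eta^{-2}\rho^{2+2/q_l}$, where $l$ is the third index. The choice $\eta=\rho^{1/(2q_l)}$ makes this $o(\rho^2)$.

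*The last term of $\tau$.* Considering separately the cases $|s_j|\le2|\phi_j|$ and $|s_j|>2|\phi_j|$ gives
$$|h_j-s_j|\le C|\phi_j|^2+C|s_j-\phi_j|^{2/p_j}.$$
Hence $\|h_j-\phi_j\|_{p_j}\le C\|s-\phi\|+C\rho^2$, and (11) follows.

The rest of §5 is unchanged. ∎
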